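# Cramér-type moderate deviations for sums of local statistics of arbitrary arity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a standardized sum of $n$ terms bounded by $\delta$. Each term depends on at most $s$ variables of an independent family, and each variable enters at most $d$ terms. Put $\theta=\sqrt{nd^3}\,\delta^2$. We prove a Berry–Esseen bound $C\theta$ and a Cramér-type bound $C\theta(1+x^3)$, with no dependence on $s$. The skewness-corrected tail approximation of Fang, Luo and Shao holds with error $O(\theta(1+x)+\theta^2\sqrt s\log(es)\,x^4)$, and we obtain the corresponding result at every order. The first error term is optimal, and the second is optimal up to the logarithm.

## 1. Known and new results

Let $X_1,\dots,X_m$ be independent random variables. Let $W=\sum_{i=1}^n\xi_i$, where $\xi_i$ is a function of $(X_\alpha)_{\alpha\in I_i}$, and put $N_\alpha=\{i:\alpha\in I_i\}$. Assume
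$$
E\xi_i=0,\qquad \operatorname{Var}W=1,\qquad |\xi_i|\le\delta,\qquad |N_\alpha|\le d,\qquad |I_i|\le s .
$$
Let $\varphi$ be the standard normal density, $\Phi$ its distribution function, and $\bar\Phi=1-\Phi$. We study
$$
\mathcal R(x)=\log\frac{P(W>x)}{\bar\Phi(x)},\qquad x\ge0 .
$$
Write $\Lambda(t)=\log Ee^{tW}$, let $\kappa_k$ be the cumulants of $W$, and put $\gamma=\kappa_3=EW^3$. If $t(z)$ is the inverse of $\Lambda'$ near $0$, the *Cramér series* of $W$ is
$$
\mathcal L(z)=\Lambda(t(z))-zt(z)+\frac{z^2}2=\sum_{k\ge3}\lambda_kz^k,\qquad \lambda_3=\frac\gamma6,\quad \lambda_4=\frac{\kappa_4-3\gamma^2}{24}.
$$
Throughout, $c$, $C$ and the constants implied by $O(\cdot)$ and $\asymp$ are positive and absolute.

### 1.1 Previous results

1. Fang, Luo and Shao [FLS, Theorem 2.1] proved
$$
P(W>x)=\bar\Phi(x)e^{\gamma x^3/6}\big(1+O(\beta_0(1+x^2))\big),\qquad \beta_0=mns^4d^4\delta^5,
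$$
for $0\le x=O(\beta_0^{-1/2})$.

2. The summands have a dependency graph with neighbourhoods of size at most $sd$. This leads to the parameter $\beta_1=s^2\,nd^2\delta^3$. Liu, Liu and Lu [LLL, Theorem 3.1] recently obtained a fourth-order correction with leading error $\beta_1(1+x)$. The cumulant bounds of Féray, Méliot and Nikeghbali [FMN, Chapter 9] give $|\kappa_k|\le k!(C\beta_1)^{k-2}$. The method of cumulants [SS, DJS] then gives
$$
\mathcal R(x)=\mathcal L(x)+O(\beta_1(1+x))\qquad\text{for }\beta_1(1+x)\le c. \tag{1.1}
$$
Janisch's Berry–Esseen bound for dependency graphs [J] gives $C(sd)^2\sum_iE|\xi_i|^3$ here. Uncorrected moderate deviations for unbounded summands are in [LZ].

3. Barvinok [B] proved that $Ee^{zW}\ne0$ for $|z|\le 1/(6d\delta\sqrt s)$. Finner's inequality [F] gives $\Lambda(t)\le nd\delta^2t^2/2$. By the Borel–Carathéodory inequality, the cumulant bound above, and hence (1.1), holds with $\beta_1$ replaced by
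$$
\beta_2=\sqrt s\;nd^2\delta^3 .
$$
I have not seen this consequence stated, but I take it as the bound to beat.

All these bounds deteriorate as $s$ grows. With no restriction on $s$, the $\xi_i$ are called a *read-$d$ family*. Chernoff bounds are known for such families [F, GLSS], but I know of no earlier normal approximation in that generality.

### 1.2 New results

Put
$$
\theta=\sqrt{nd^3}\,\delta^2,\qquad \Theta=\theta\sqrt s\,\log(es).
$$
We will see that $nd\delta^2\ge1$, so $\theta\le nd^2\delta^3=\beta_2/\sqrt s$.

**Theorem 1 (no dependence on $s$).** We have $\sup_x|P(W\le x)-\Phi(x)|\le C\theta$. If $x\ge0$ and $\theta(1+x)\le c$, then
$$
|\mathcal R(x)|\le C\theta(1+x^3).
$$

**Theorem 2 (full Cramér series).** For all $k\ge3$,
$$
|\kappa_k|/k!+|\lambda_k|\le C\theta\,(C\Theta)^{k-3}.
$$
If $x\ge0$ and $\theta\sqrt s\,(1+x)\le c$, then the series $\mathcal L(x)$ converges and
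$$
|\mathcal R(x)-\mathcal L(x)|\le C\theta(1+x)\,e^{C\Theta(1+x)}.
$$
The exponential factor is at most $(es)^{1/4}$ throughout this range, and it is $O(1)$ when $\Theta(1+x)\le1$.

**Theorem 3 (skewness and higher corrections).** If $x\ge 0$ and $\theta(1+x)\le c$, then for every $k\ge3$,
$$
\Big|\mathcal R(x)-\sum_{j=3}^k\lambda_jx^j\Big|\le C\theta(1+x)+\theta x^3(C\Theta x)^{k-2}.
$$
In particular,
$$
\left|\log\frac{P(W>x)}{\bar\Phi(x)e^{\gamma x^3/6}}\right|\le C\Big(\theta(1+x)+\theta^2\sqrt s\,\log(es)\,x^4\Big). \tag{1.2}
$$

**Proposition 4 (sharpness).** The orders $\theta$ and $\theta x^3$ in Theorem 1, and $\theta(1+x)$ in Theorems 2 and 3, cannot be reduced. In (1.2), the factor $\sqrt s\log(es)$ cannot be replaced by any $o(\sqrt s)$, even for $d=2$.

The Efron–Stein inequality gives $2md^2\delta^2\ge1$, so $\theta\le2\beta_0/s^4$. For small $\beta_0$, (1.2) therefore improves the theorem of [FLS] in its parameter, its range and its dependence on $x$. Theorem 2 improves (1.1), even with $\beta_2$ in place of $\beta_1$, by a power of $s$.

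**Example.** Put independent labels on the edges of the complete graph on $N$ vertices. For each vertex $v$, let $f_v\in[-1,1]$ be an arbitrary function of the labels at $v$, and let $\sigma^2=\operatorname{Var}\sum_vf_v$. Then $d=2$ and $\theta\le12\sqrt N/\sigma^2$, so the sum is asymptotically normal whenever $\sigma^2/\sqrt N\to\infty$. If $\sigma^2$ has order $N$, Theorem 1 gives the classical rate $N^{-1/2}$ and the classical range $x=o(N^{1/6})$. Here none of $\beta_0,\beta_1,\beta_2$ tends to zero.

**Limitations.** The logarithmic gap between (1.2) and Proposition 4 remains open. The sharpness examples have $nd\delta^2\asymp1$, and I do not claim optimality when $nd\delta^2$ is large. Unlike the results in item 2, ours require the underlying independent variables.

### 1.3 Unequal bounds, and the method

We prove the theorems in a slightly more general form. Assume $|\xi_i|\le\delta_i$ with $\delta_i>0$, and take
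$$
a=\sum_i\delta_i,\qquad b\ge\max_\alpha\sum_{i\in N_\alpha}\delta_i,\qquad\theta=\sqrt{ab^3}.
$$
The statements above are the case $a=n\delta$, $b=d\delta$.

We use a Stein coupling in the sense of Chen and Röllin [CR]. It deletes the terms containing one variable, rather than a whole dependency neighbourhood. Its coefficients are controlled through Föllmer's drift representation of entropy, as used by Lehec [L], and through the Gaussian perturbation device of PAC-Bayesian analysis [AC]. The main new estimate is Proposition 5. Barvinok's theorem enters only in Section 4. Harmonic estimates for $\log|Ee^{zW}|$ were used in normal approximation in [MS].

## 2. Entropy estimates

Realize $X_\alpha$ as a function of $B_\alpha-B_{\alpha-1}$, where $(B_r)_{0\le r\le m}$ is a Brownian motion with augmented filtration $(\mathcal F_r)$. In this section, integrals are over $[0,m]$ and with respect to $dr$ unless otherwise indicated.

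Let $J_i=\bigcup_{\alpha\in I_i}(\alpha-1,\alpha]$. By martingale representation,
$$
\zeta_i(r):=E[\xi_i/\delta_i\mid\mathcal F_r]=\int_0^rv_i\,dB,\qquad|\zeta_i|\le1 .
$$
Here $v_i$ vanishes off $J_i$ and is a nonanticipating functional of the increments of $B$ on $J_i$. Thus $W=\int Z\,dB$ with $Z=\sum_i\delta_iv_i$. Since $\sum_i\delta_i1_{J_i}\le b$, Cauchy–Schwarz gives
$$
\Big(\sum_i\delta_i1_{J_i}y_i\Big)^2\le b\sum_i\delta_iy_i^2\qquad(y\in\mathbb R^n). \tag{2.1}
$$
In particular $1=E\int Z^2\le ab$, and so $b\le\theta$.

Define the bounded random variables
$$
M_\alpha=\int_{\alpha-1}^\alpha Z\,dB,\qquad S_\alpha=\sum_{i\in N_\alpha}\xi_i,\qquad T_k=\sum_\alpha M_\alpha S_\alpha^k .
$$
The martingale difference $M_\alpha$ is a function of $X_1,\dots,X_\alpha$ whose integral over $X_\alpha$ vanishes, and $W-S_\alpha$ does not depend on $X_\alpha$. Hence $E[M_\alpha f(W-S_\alpha)]=0$. Also $|S_\alpha|\le b$. If $f$ is analytic in a strip $|\operatorname{Im}z|<b'$ with $b'>b$, Taylor expansion therefore gives
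$$
E[Wf(W)]=\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}E[T_kf^{(k)}(W)]. \tag{2.2}
$$

Call a probability measure $\nu$ on $\mathcal F_m$ *admissible* if $d\nu/dP$ is bounded and bounded away from zero. Its *entropy* is $D=E_\nu\log(d\nu/dP)$.

**Proposition 5.** For every admissible $\nu$,
$$
\Big|E_\nu\int Z^2-1\Big|\le C(\theta\sqrt D+\theta^2D), \tag{2.3}
$$
$$
|E_\nu T_1-1|\le C(\theta\sqrt D+\theta^2D), \tag{2.4}
$$
$$
|E_\nu T_k|\le C2^k\theta^{k-1}(1+\theta^2D)\qquad(k\ge2). \tag{2.5}
$$

*Proof.* **Step 1: energy bounds.** Let $\rho_r=E[d\nu/dP\mid\mathcal F_r]$ and write $d\rho=\rho u\,dB$. By Girsanov's theorem, $\tilde B_r=B_r-\int_0^ru$ is a $\nu$-Brownian motion, and
$$
d\log\rho=u\,d\tilde B+\tfrac12u^2dr,\qquad E_\nu\int u^2=2D .
$$
Admissibility ensures that $u$ and the $v_i$ belong to $L^2(dr\otimes\nu)$, so the local martingales below are martingales. Put $e_i=E_\nu\int_{J_i}u^2$ and $e_{ij}=E_\nu\int_{J_i\cap J_j}u^2$. Then
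$$
\sum_i\delta_ie_i\le2bD,\qquad\sum_{i,j}\delta_i\delta_je_{ij}\le2b^2D. \tag{2.6}
$$

Let $A$ be a continuous, adapted, nondecreasing process with values in $[0,1]$, and let $\tau\le m$ be a stopping time. Itô's formula gives
$$
E_\nu[A_\tau\zeta_i(\tau)^2]\ge E_\nu\int_0^\tau A\,(v_i^2+2\zeta_iv_iu).
$$
Since $2|v_iu|\le v_i^2/2+2u^21_{J_i}$, it follows that
$$
E_\nu\int_0^\tau Av_i^2\le2E_\nu A_\tau+4E_\nu\int_0^\tau A1_{J_i}u^2. \tag{2.7}
$$
Taking $A=1$ and $\tau=m$, we get
$$
E_\nu\int Z^2\le b\sum_i\delta_iE_\nu\int v_i^2\le\Gamma:=2ab+8b^2D. \tag{2.8}
$$
Note that $b\sqrt{\Gamma D}\le C(\theta\sqrt D+\theta^2D)$.

**Step 2: proof of (2.3).** For a union $J$ of intervals $(\alpha-1,\alpha]$, define
$$
\ell^J_r=\int_0^r1_J\,d\log\rho,\qquad 
p^J(r)=1\wedge\Big(\sup_{r'\le r}\Big|\int_0^{r'}1_Ju\,d\tilde B\Big|+\int_0^r1_Ju^2\Big).
$$
The process $\ell^J$ is bounded, being a finite sum of increments of $\log\rho$. Up to the first time $p^J$ reaches $1$, we have $|\ell^J|\le p^J$. Doob's inequality and $1\wedge(x+y)^2\le2x^2+2y$ for $x,y\ge0$ give
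$$
E_\nu\, p^J(m)^2\le10\,E_\nu\int_Ju^2. \tag{2.9}
$$

Fix $i,j$, and write $p_i,p_j,p_{ij}$ for the processes attached to $J_i$, $J_j$ and $J_i\cap J_j$. Let $\tau_i$ be the first time $p_i$ reaches $1$, and $\tau_{ij}$ the first time any of the three does. These times are set to $m$ if that never happens.

We now remove the drift on $J_i\cup J_j$ only. The process $L^{ij}=\exp(-\ell^{J_i\cup J_j})$ is a bounded exponential $\nu$-martingale. Put $\nu_{ij}=L^{ij}_m\,\nu$. Under $\nu_{ij}$, the process $B_r-\int_0^r1_{(J_i\cup J_j)^c}u$ is an $(\mathcal F_r)$-Brownian motion, and it has the same increments as $B$ on $J_i\cup J_j$. So $(v_i,v_j)$ has the same law under $\nu_{ij}$ as under $P$, and this also holds conditionally on $\mathcal F_r$. Consequently
$$
E_\nu\int Z^2-1=\sum_{i,j}\delta_i\delta_j\,E_\nu\int(1-L^{ij})v_iv_j. \tag{2.10}
$$
Also, taking continuous versions,
$$
R_{ij}(r):=E_{\nu_{ij}}\Big[\int_r^m1_{J_j}v_i^2\,\Big|\,\mathcal F_r\Big]=E\Big[\int_r^m1_{J_j}v_i^2\,\Big|\,\mathcal F_r\Big].
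$$
Since $E[\int_r^mv_i^2\mid\mathcal F_r]\le1$, we have
$$
R_{ij}\le1,\qquad\sum_j\delta_jR_{ij}\le b. \tag{2.11}
$$

The identity $\ell^{J_i\cup J_j}=\ell^{J_i}+\ell^{J_j}-\ell^{J_i\cap J_j}$ shows that $L^{ij}_{\tau_{ij}}\le e^3$. Together with $|1-e^{-y}|\le(1+e^{-y})(1\wedge|y|)$, it also gives, for all $r$,
$$
|1-L^{ij}_r|\le(1+L^{ij}_r)\,(p_i+p_j+p_{ij})(r\wedge\tau_{ij}).
$$
Insert this into (2.10). By symmetry in $i$ and $j$, we may replace $p_i+p_j$ by $2p_i$. Cauchy–Schwarz then bounds the absolute value of (2.10) by $\sqrt{5\Sigma_1\Sigma_2}$, where
$$
\Sigma_1=\sum_{i,j}\delta_i\delta_j(E_\nu+E_{\nu_{ij}})\int_{J_i}v_j^2,\qquad
\Sigma_2=\sum_{i,j}\delta_i\delta_j(E_\nu+E_{\nu_{ij}})\int_{J_j}v_i^2A_{ij},
$$
and $A_{ij}(r)=(p_i^2+p_{ij}^2)(r\wedge\tau_{ij})$. By (2.8), $\Sigma_1\le\Gamma+ab\le2\Gamma$.

For the $\nu$-part of $\Sigma_2$, use
$$
A_{ij}(r)\le2p_i(r)^2+p_{ij}(r)^21_{\{r\le\tau_i\}}.
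$$
Since $\int_0^{\tau_i}1_{J_i}u^2\le1$, (2.7) and (2.9) give
$$
E_\nu\int v_i^2p_i^2\le24e_i,\qquad E_\nu\int_0^{\tau_i}v_i^2p_{ij}^2\le60e_{ij}.
$$
So this part is at most $48b\sum_i\delta_ie_i+60\sum_{i,j}\delta_i\delta_je_{ij}\le Cb^2D$.

For the other part, Fubini's theorem and optional projection give
$$
E_{\nu_{ij}}\int_{J_j}v_i^2A_{ij}=E_{\nu_{ij}}\int_0^{\tau_{ij}}R_{ij}\,dA_{ij}
\le e^3E_\nu\Big[\int R_{ij}\,d(p_i^2)+p_{ij}(m)^2\Big].
$$
The inequality holds because the middle integral is $\mathcal F_{\tau_{ij}}$-measurable and $L^{ij}_{\tau_{ij}}\le e^3$. Summing with weights $\delta_i\delta_j$ and using (2.11), (2.9) and (2.6), we again get at most $Cb^2D$.

Thus $|E_\nu\int Z^2-1|\le Cb\sqrt{\Gamma D}$, which proves (2.3).

**Step 3: proof of (2.4).** Let $\|\cdot\|$ be the norm of $L^2(dr\otimes\nu)$. Martingale representation is preserved under Girsanov's transformation, so we can write
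$$
\tilde\zeta_i(r):=E_\nu[\xi_i/\delta_i\mid\mathcal F_r]=\tilde\zeta_i(0)+\int_0^r(v_i+w_i)\,d\tilde B .
$$
We claim that $\|w_i\|\le10\sqrt{e_i}$. Drop the index $i$ from $\zeta,v,w$, and put $Y=\tilde\zeta-\zeta$. Then $|Y|\le2$, $Y_m=0$, and $dY=w\,d\tilde B-vu\,dr$. Itô's formula for $Y^2$ gives
$$
\|w\|^2\le2\|Yv\|\sqrt{e_i}.
$$
The product $\zeta Y$ vanishes at times $0$ and $m$, and
$$
d(\zeta Y)=(Yv+\zeta w)\,d\tilde B+\big((Y-\zeta)vu+vw\big)dr .
$$
Itô's formula for $(\zeta Y)^2$ therefore gives
$$
\|Yv+\zeta w\|^2\le6\|Yv\|\sqrt{e_i}+2\|Yv\|\,\|w\|.
$$
Expanding the left side shows that $\|Yv\|\le6\sqrt{e_i}+4\|w\|$. Hence $\|w\|^2\le12e_i+8\|w\|\sqrt{e_i}$, and the claim follows.

Now $T_1=\sum_i\xi_i\int_{J_i}Z\,dB$. Substituting $dB=d\tilde B+u\,dr$ and using Itô's isometry,
$$
E_\nu T_1=E_\nu\int Z^2+E_\nu\int Z\sum_i\delta_i1_{J_i}w_i+E_\nu\int Zu\sum_i\xi_i1_{J_i}.
$$
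By the claim, (2.1), (2.6) and (2.8), each of the last two terms is $O(b\sqrt{\Gamma D})$. So (2.4) follows from (2.3).

**Step 4: proof of (2.5).** Adjoin vectors $g^1,\dots,g^k\in\mathbb R^n$ to the probability space, and define two measures.

- Under $Q$, the path $B$ has law $P$, and the $g^l$ are independent standard normal vectors, independent of $B$.
- Under $\hat\nu$, the path $B$ has law $\nu$. Given $B$, the $g^l$ are independent $N(y,\mathrm{Id})$ vectors, where $y_i=\xi_i/\sqrt{b\delta_i}$.

Since $|y|^2\le a/b$, the entropy of $\hat\nu$ relative to $Q$ is at most $\hat D=D+ka/(2b)$. Put
$$
F_\alpha=\prod_{l=1}^k\sum_{i\in N_\alpha}\sqrt{\delta_i/b}\;g_i^l,\qquad 
\mathcal M=\sum_\alpha F_\alpha M_\alpha,\qquad 
\mathcal Q=\sum_\alpha F_\alpha^2\int_{\alpha-1}^\alpha Z^2 .
$$
Under $\hat\nu$ and given $B$, the variable $F_\alpha$ has mean $(S_\alpha/b)^k$ and second moment at most $2^k$. Hence, using (2.3),
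$$
E_{\hat\nu}\mathcal M=b^{-k}E_\nu T_k,\qquad E_{\hat\nu}\mathcal Q\le C2^k(1+\theta^2D).
$$
Under $Q$ and given the $g^l$, the variable $\mathcal M$ is a stochastic integral with quadratic variation $\mathcal Q$. So $E_Q\exp(t\mathcal M-t^2\mathcal Q/2)\le1$ for all real $t$. The entropy inequality gives
$$
tE_{\hat\nu}\mathcal M-\tfrac12t^2E_{\hat\nu}\mathcal Q\le\hat D .
$$
Optimizing in $t$,
$$
|E_\nu T_k|^2\le Ck2^kb^{2k}(1+\theta^2D)(D+a/b).
$$
Finally, $b^4(D+a/b)\le\theta^2(1+\theta^2D)$, $b\le\theta$ and $k\le2^k$. This gives (2.5). ∎

We record one consequence. For an event $F$ with $P(F)>0$, apply (2.4) to $(1-\epsilon)P(\cdot\mid F)+\epsilon P$, whose entropy is at most $\log(1/P(F))$, and let $\epsilon\to0$. The choices $F=\{\pm(T_1-1)>y\}$ give
$$
P\big(|T_1-1|>C(\theta\sqrt\mu+\theta^2\mu)\big)\le2e^{-\mu}\qquad(\mu>0).
$$
Therefore
$$
\|T_1-1\|_{L^\mu(P)}\le C(\theta\sqrt\mu+\theta^2\mu)\qquad(\mu\ge1). \tag{2.12}
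$$

## 3. Proof of Theorem 1

We may assume that $\theta$ is smaller than a suitable absolute constant. Let $\eta$ be independent of $B$, with density $q(y)=1/(\pi\cosh y)$. We have $q(y)\asymp e^{-|y|}$ and
$$
|q^{(j)}(y)|\le Cj!\,q(y),\qquad 
0\le\int_y^\infty y'q(y')\,dy'\le2(1+|y|)q(y)\le2q(y)\log\frac3{q(y)}. \tag{3.1}
$$
The first bound is Cauchy's estimate on circles of radius $1$.

Let $\varepsilon=K\theta$, where $K\ge4$ is an absolute constant chosen below, and put $q_\varepsilon(y)=q(y/\varepsilon)/\varepsilon$. Then $W^*=W+\varepsilon\eta$ has the positive continuous density $p(x)=Eq_\varepsilon(x-W)$. Define
$$
G(x)=\int_x^\infty yp(y)\,dy>0,\qquad\psi(x)=\log\frac{G(x)}{\varphi(x)} .
$$

**Lemma 6.** For suitable absolute constants $K$ and $c_1$, put $x_1=c_1/\theta$. There is a decomposition $G=p+U+V'$ such that, on $[-x_1,x_1]$,
$$
\tfrac34p\le G\le\tfrac54p,\qquad|V|\le C\theta p. \tag{3.2}
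$$
Moreover, if $-x_1\le x\le y\le x_1$ and $H=1+\max(|x|,|y|)$, then
$$
\int_x^y\frac{|U|}p\le C\theta\big(1+H(y-x)\big), \tag{3.3}
$$
$$
|\psi(y)-\psi(x)|\le C\theta H\big(1+H(y-x)\big). \tag{3.4}
$$

*Proof.* **The decomposition.** Apply (2.2) to $f(w)=P(w+\varepsilon\eta>x)$, and add $E[\varepsilon\eta1_{\{W^*>x\}}]$. This gives $G=p+U+V'$, where $U=U_1+U_2$ and
$$
U_1(x)=E[(T_1-1)q_\varepsilon(x-W)],\qquad 
U_2(x)=\varepsilon E\int_{(x-W)/\varepsilon}^\infty yq(y)\,dy,
$$
$$
V(x)=\sum_{k\ge2}\frac1{k!}E[T_kq_\varepsilon^{(k-2)}(x-W)].
$$
The series can be differentiated termwise because $b\le\varepsilon/4$.

**Pointwise bounds.** Put $D_x=\log(3/(\varepsilon p(x)))$ and $f_0=q_\varepsilon(x-W)$. If $f_1$ is a random variable with $|f_1|\le f_0$, write $f_1=(f_1+2f_0)-2f_0$. Both terms are positive multiples of admissible densities bounded by $e^{D_x}$. So (2.5) gives
$$
|E[T_kf_1]|\le C2^k\theta^{k-1}(1+\theta^2D_x)p(x).
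$$
Combining this with (3.1), we obtain
$$
|V(x)|+\varepsilon|V'(x)|\le C\theta(1+\theta^2D_x)p(x),
$$
where $C$ does not depend on $K$. Bound $U_1$ by (2.4), and $U_2$ by (3.1) and Jensen's inequality. This gives
$$
|U(x)|\le C(\theta\sqrt{D_x}+\varepsilon^2D_x)p(x).
$$
Fix $K$ large, and then $c_0$ small, so that $\theta^2D_x\le c_0$ implies $|U(x)|+|V'(x)|\le p(x)/4$. Then (3.2) holds at every such $x$.

By Chebyshev's inequality, $p(x_0)\ge1/8$ for some $|x_0|\le2$. For small $\theta$ we have $\theta^2D_{x_0}<c_0$. On the maximal interval containing $x_0$ on which $\theta^2D_x\le c_0$,
$$
|(\log G)'(x)|=|x|\,p(x)/G(x)\le\tfrac43|x|.
$$
Hence $p(x)\ge ce^{-x^2}$ and $D_x\le x^2+\log(C/\theta)$ on that interval. By continuity, it contains $[-2x_1,2x_1]$ if $c_1$ and $\theta$ are small. This proves (3.2).

**Proof of (3.3).** Let $|x|\le x_1$, $h=1+|x|$ and $I=[x,x+1/h]$. The preceding bounds show that $p\asymp p(x)$ on $I$, and that
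$$
P(W^*\in I)\asymp p(x)/h\ge e^{-Ch^2}.
$$
By (3.1),
$$
\int_I|U|\le E\Big[\big(|T_1-1|+2\varepsilon^2(1+|\eta|)\big)1_{\{W^*\in I\}}\Big].
$$
Apply Hölder's inequality with exponent $\mu=h^2$, using (2.12) and $\|\eta\|_{L^\mu}\le C\mu$. The right side is at most $C\theta h\,P(W^*\in I)\le C\theta p(x)$. Thus $\int_I|U|/p\le C\theta$. Cutting $[x,y]$ into pieces of length at most $1/H$ proves (3.3).

**Proof of (3.4).** Put $\tilde G(x)=G(x)-xV(x)$. If $c_1$ is small, then $\tilde G\asymp p$ and $\log(\tilde G/G)=O(\theta|x|)$ on $[-x_1,x_1]$. Since $G'=-xp$ and $p+V'=G-U$,
$$
\Big(\log\frac{\tilde G}\varphi\Big)'=\frac{xU-(1+x^2)V}{\tilde G}.
$$
Integrating, and using (3.2) and (3.3), proves (3.4). ∎

Now fix $0\le x\le x_1/2$ and put $h=1+x$. By (3.4),
$$
|\psi(x+w)-\psi(x)|\le C\theta(h+h^2|w|+|w|^3)\qquad(|x+w|\le x_1). \tag{3.5}
$$
For $0\le y\le x_1$, (3.2) gives $(\log G)'(y)\le-4y/5$. So for $0\le w\le x_1-x$, both $G(x+w)/G(x)$ and $\varphi(x+w)/\varphi(x)$ are at most $Ce^{-hw/2}$. By (3.5),
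$$
\Big|\frac{G(x+w)}{G(x)}-\frac{\varphi(x+w)}{\varphi(x)}\Big|\le C\theta(h+h^2w+w^3)e^{-hw/2}. \tag{3.6}
$$
The integral of the right side over $w\ge0$ is $O(\theta)$.

Integrating $p=G-U-V'$ gives
$$
P(W^*>x)=\int_x^{x_1}G-\int_x^{x_1}U+V(x)-V(x_1)+P(W^*>x_1).
$$
Every term after the first is $O(\theta G(x))$:

- For the integral of $U$, split $[x,x_1]$ into intervals of length $1/h$. By (3.3), the $l$-th contributes at most $C\theta(1+l)e^{-l/2}G(x)$.
- For the two values of $V$, use (3.2).
- For the last term, use $P(W^*>x_1)\le G(x_1)/x_1$.

Likewise $\bar\Phi(x_1)\le C\theta\varphi(x)$. So (3.6) yields
$$
P(W^*>x)=G(x)\Big(\frac{\bar\Phi(x)}{\varphi(x)}+O(\theta)\Big). \tag{3.7}
$$
Since $P(|\eta|\ge|y|)\le Cq(y)$, we have $|P(W>x)-P(W^*>x)|\le C\varepsilon p(x)$. As $\bar\Phi(x)/\varphi(x)\asymp1/h$, it follows that
$$
\mathcal R(x)=\psi(x)+O(\theta(1+x))\qquad\text{if }\theta(1+x)\le c. \tag{3.8}
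$$

Because $EW^*=0$ and $\eta$ is symmetric, $G(0)$ is the same for $W$ and $-W$. Adding (3.7) at $x=0$ for these two variables gives $1=e^{\psi(0)}(1+O(\theta))$. Hence $\psi(0)=O(\theta)$, and (3.4) gives $\psi(x)=O(\theta(1+x^3))$. With (3.8), this proves the bound on $\mathcal R$.

For $0\le x\le\theta^{-1/3}$, that bound implies
$$
|P(W>x)-\bar\Phi(x)|\le C\theta(1+x^3)\bar\Phi(x)\le C\theta .
$$
For larger $x$, both tails are at most $C\bar\Phi(\theta^{-1/3})\le C\theta$. The same applies to $-W$, which proves the Berry–Esseen bound. ∎

## 4. Proofs of Theorems 2 and 3

### 4.1 The cumulant generating function

**Lemma 7.** For real $t$ with $\theta|t|\le c$,
$$
|\Lambda'(t)-t|\le C\theta t^2. \tag{4.1}
$$
Moreover, $\Lambda$ is analytic on the disc $|z|\le c/(\theta\sqrt s)$, and there
$$
|\Lambda(z)-z^2/2|\le C\theta|z|^3e^{C\Theta|z|}. \tag{4.2}
$$

*Proof.* Let $d\nu/dP=e^{tW-\Lambda(t)}$. Its entropy satisfies $D=t\Lambda'(t)-\Lambda(t)\le t\Lambda'(t)$. In the notation of Section 2, $\Lambda'(t)=E_\nu\int Zu$. So (2.3) gives $\Lambda'(t)^2\le CD(1+\theta^2D)$. Hence $D\le Ct^2(1+\theta^2D)$, and thus $D\le Ct^2$ when $\theta|t|\le c$. Now (2.2) with $f(w)=e^{tw}$, together with (2.4) and (2.5), gives
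$$
\Lambda'(t)=\sum_{k\ge1}\frac{(-1)^{k-1}t^k}{k!}E_\nu T_k=t+O(\theta t^2).
$$

For (4.2) we use the following theorem of Barvinok [B, Theorem 1.1].

> Let finitely many functions $\phi_i$ on a product probability space be $1$-Lipschitz in the Hamming metric. Suppose each depends on at most $r\ge2$ coordinates, and each coordinate enters at most $\Delta$ of them. Then $E\exp(z\sum_i\phi_i)\neq0$ for $|z|\le1/(3\Delta\sqrt{r-1})$.

Split $\xi_i$ into $\lceil n\delta_i/b\rceil$ equal parts. Each part is bounded by $b/n$, and each variable enters at most $2n$ parts. Taking $r=s+1$, we get $Ee^{zW}\ne0$ for $|z|\le1/(12b\sqrt s)$.

Let $R=c/(\theta\sqrt s)$ with $c$ small. Then $\Lambda$ is analytic on $|z|\le2R$, and there $\operatorname{Re}\Lambda(z)\le\Lambda(\operatorname{Re}z)\le CR^2$ by (4.1). The Borel–Carathéodory inequality gives $|\Lambda|\le CR^2$ on $|z|\le R$. Hence the analytic function
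$$
g(z)=\frac{\Lambda(z)-z^2/2}{\theta z^3}
$$
satisfies $|g|\le C\sqrt s$ on $|z|=R$. By (4.1), it satisfies $|g|\le C$ on $[-R,R]$.

In the upper half-disc, $\omega(z)=\frac2\pi\arg\frac{R+z}{R-z}$ is bounded and harmonic. It equals $0$ on the diameter and $1$ on the arc, and $\omega(z)\le C|z|/R$. The maximum principle for $\log|g|$ gives
$$
|g(z)|\le Cs^{\omega(z)/2}\le Ce^{C\Theta|z|}.
$$
The lower half-disc follows by conjugation. ∎

### 4.2 Proof of Theorem 2

**The coefficients.** Let $0<h\le c/(\theta\sqrt s)$. By (4.2), there is $\vartheta=\theta e^{C\Theta h}$ such that
$$
|\Lambda(z)-z^2/2|\le C\vartheta h^3\qquad(|z|\le8h).
$$
For small $c$ we have $e^{C\Theta h}\le(es)^{1/4}$, and hence $\vartheta h\le2c$. Cauchy's estimates give
$$
|\Lambda'(z)-z|\le C\vartheta h^2,\qquad|\Lambda''(z)-1|\le C\vartheta h\qquad(|z|\le4h). \tag{4.3}
$$
By Rouché's theorem, for $|z|\le h$ the equation $\Lambda'(t)=z$ has a unique solution $t=t(z)$ with $|t|<2h$. This solution is analytic in $z$, and real for real $z$. Moreover,
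$$
\mathcal L(z)=\Lambda(t)-\frac{t^2}2+\frac{(t-z)^2}2=O(\vartheta h^3).
$$
Taking $h=c/\Theta$ and applying Cauchy's estimates gives the bounds on $\kappa_k$ and $\lambda_k$.

From now on take $h=1+x$ and $t=t(x)$. The series $\mathcal L(x)$ converges because $x<h$, and (4.1) gives $|t-x|\le C\theta h^2$. By (3.8), it remains to prove
$$
\psi(x)=\mathcal L(x)+O(\vartheta h). \tag{4.4}
$$

Let $\chi(w)=(\sin(w/4)/(w/4))^4$. Its Fourier transform is bounded and supported in $[-1,1]$, and $\chi(w)+|\chi'(w)|\le C(1+|w|)^{-4}$. Put
$$
\chi_h(w)=h\chi(hw),\qquad \mathcal I_0=\int_{\mathbb R}\chi_h\varphi\asymp1,\qquad w_0=\frac{c_2}{\theta h^2}.
$$
Here $c_2\le c_1/2$ is a small absolute constant, chosen before the constant $c$ of the theorem. Thus $hw_0\ge1$ and $|x\pm w_0|\le x_1$. We evaluate
$$
\mathcal I=\int_{-w_0}^{w_0}\chi_h(w)e^{tw}p(x+w)\,dw
$$
in two ways.

**Evaluation by Fourier inversion.** Since $Ee^{z\eta}=1/\cos(\pi z/2)$ for $|\operatorname{Re}z|<1$,
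$$
\mathcal Z:=Ee^{t(W^*-x)}=e^{\mathcal L(x)-x^2/2}\big(1+O(\theta^2h^2)\big).
$$
Consider the probability density $\tilde p(w)=e^{tw}p(x+w)/\mathcal Z$. By (4.3) and $\Lambda'(t)=x$, its characteristic function at $|y|\le h$ equals
$$
e^{\Lambda(t+iy)-\Lambda(t)-ixy}\big(1+O(\theta^2h^2)\big)=e^{-y^2/2}+O\big(\vartheta h\,e^{-y^2/4}\big).
$$
Fourier inversion gives, uniformly in $w_1\in\mathbb R$,
$$
\int_{\mathbb R}\chi_h(w-w_1)\big(\tilde p(w)-\varphi(w)\big)dw=O(\vartheta h).
$$
In particular, every interval of length $1/h$ has mass $O(1/h)$ under $\tilde p$, as it does under $\varphi$. So the region $|w|>w_0$ contributes $O((hw_0)^{-3})=O(\theta h)$ to each of $\int\chi_h\tilde p$ and $\int\chi_h\varphi$. Therefore
$$
\mathcal I=e^{\mathcal L(x)-x^2/2}\big(\mathcal I_0+O(\vartheta h)\big). \tag{4.5}
$$

**Evaluation by Lemma 6.** Put $\mathcal N=e^{\psi(x)-x^2/2}$. Then
$$
e^{tw}G(x+w)=\mathcal N\varphi(w)\exp\big((t-x)w+\psi(x+w)-\psi(x)\big).
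$$
Let $|w|\le w_0$. By (3.5), the last exponent is $O(\theta(h+h^2|w|+|w|^3))$. If $c_2$ is small, its absolute value is at most $C+w^2/4$. Consequently
$$
e^{tw}G(x+w)=\mathcal N\Big(\varphi(w)+O\big(\theta h(1+h|w|)\big)\Big),\qquad e^{tw}p(x+w)\le C\mathcal N .
$$
Substitute $p=G-U-V'$ into $\mathcal I$.

- The term with $G$ equals $\mathcal N(\mathcal I_0+O(\theta h))$.
- For the term with $U$, split the range at the points $l/h$, $l\in\mathbb Z$. On the $l$-th piece, $\chi_h\le Ch(1+|l|)^{-4}$, and $\int|U|/p\le C\theta(1+|l|)$ by (3.3). The total is $O(\theta h\mathcal N)$.
- For the term with $V'$, integrate by parts. By (3.2), $|e^{tw}V(x+w)|\le C\theta\mathcal N$. So this term is bounded in absolute value by
$$
C\theta\mathcal N\Big(\sup\chi_h+\int|\chi_h'|+|t|\int\chi_h\Big)\le C\theta h\mathcal N .
$$

Thus $\mathcal I=e^{\psi(x)-x^2/2}(\mathcal I_0+O(\theta h))$. Comparing with (4.5) proves (4.4). ∎

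### 4.3 Proof of Theorem 3

Let $c_3$ be a small absolute constant. If $\Theta(1+x)\le c_3$, apply Theorem 2 and sum the geometric bounds on $|\lambda_j|x^j$ for $j>k$.

Otherwise, use Theorem 1, the bounds on $\lambda_j$, and the inequality $\sum_{l=0}^{k-3}y^l\le2+2(2y)^{k-2}$ for $y\ge0$. They give
$$
|\mathcal R(x)|+\sum_{j=3}^k|\lambda_j|x^j\le C\theta(1+x^3)+\theta x^3(C\Theta x)^{k-2}.
$$
In this case either $x\le1$ or $\Theta x\ge c_3/2$. So $x^3\le1+x^3(2\Theta x/c_3)^{k-2}$, and the theorem follows. ∎

## 5. Proof of Proposition 4

**The terms $\theta$ and $\theta(1+x)$.** Let $S$ be a sum of $N$ independent symmetric signs, and let $W=S/\sqrt N$. Splitting each term into $d$ equal summands gives $\theta=N^{-1/2}$ for every $d$. The largest atom of $W$ has mass of order $\theta$, so the Berry–Esseen bound is sharp.

At an atom $k\ge0$ of $S$,
$$
\frac{P(S=k+2)}{P(S=k)}=\frac{N-k}{N+k+2}\le e^{-k/N}.
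$$
With $x=k/\sqrt N$, it follows that
$$
\frac{P(S\ge k)}{P(S=k)}\le\sum_{l\ge0}e^{-(lk+l(l-1))/N}\le\frac{C\sqrt N}{1+x}.
$$
So $\mathcal R$ jumps by at least $c\theta(1+x)$ at $x$. No continuous approximation to $\mathcal R$ can have an error of smaller order.

**The term $\theta x^3$.** For a standardized sum of $N$ independent Bernoulli$(1/3)$ variables, $\gamma\asymp\theta\asymp N^{-1/2}$. At $x=\theta^{-1/3}$, (1.2) gives $\mathcal R(x)=\gamma x^3/6+o(1)\asymp\theta x^3$.

**The factor $\sqrt s$.** Let $S$ be a sum of $s$ independent symmetric signs, and put $\bar S=S/\sqrt s$ and
$$
Y=S+\sin\bar S .
$$
Then $Y$ is symmetric, and $\operatorname{Var}Y\sim s$ as $s\to\infty$. By multilinearity of cumulants,
$$
\kappa_4(Y)=-2s+4s^{3/2}E[(\bar S^3-3\bar S)\sin\bar S]+O(s).
$$
By the central limit theorem and uniform integrability, the expectation converges to
$$
\int_{\mathbb R}(y^3-3y)\sin y\;\varphi(y)\,dy=-e^{-1/2}.
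$$
Hence $|\kappa_4(Y)|\ge s^{3/2}$ for all large $s$.

Let $W$ be the standardized sum of $N$ independent copies of $Y$, and put $\sigma^2=N\operatorname{Var}Y$. Count each sign and each sine as one summand. Then $n=N(s+1)$, $d=2$, $\delta=1/\sigma$, and every summand depends on at most $s$ variables. We have $\gamma=0$ and $\theta^2=8N(s+1)/\sigma^4$, so
$$
|\lambda_4|=\frac{N|\kappa_4(Y)|}{24\sigma^4}\ge c\,\theta^2\sqrt s .
$$
Fix a large $s$, let $N\to\infty$, and take $x=\theta^{-1/2}$. Theorem 3 with $k=4$ gives $\mathcal R(x)=\lambda_4x^4+o(1)$. Thus, for large $N$,
$$
|\mathcal R(x)-\gamma x^3/6|\ge c\sqrt s=c\,\theta^2\sqrt s\,x^4,
$$
while $\theta(1+x)\to0$. ∎
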